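\documentclass[11pt]{article}

\usepackage[top=27mm, bottom=22mm, left=34mm, right=34mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\ER}{\operatorname{ER}}

\title{Canonical Ramsey numbers of odd cycles and long subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $n$ be odd. Once $N$ exceeds a constant multiple of $n^8 2^{n/2}$, any edge-coloring of $K_N$, with any number of colors, has a monochromatic, lexicographic or rainbow copy of $C_n$. This is best possible up to the power of $n$. The growth rate $2^{n/2+o(n)}$ persists for all non-bipartite $n$-vertex graphs obtained by subdividing every edge of a graph $\omega(\log n)$ times.
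\end{abstract}

\section{Introduction}

The canonical Ramsey theorem of Erd\H{o}s and Rado \cite{ER1950} describes what survives of Ramsey's theorem when the number of colors is unrestricted. An edge-colored graph is \emph{rainbow} if its edges have distinct colors. It is \emph{lexicographic} if its vertices can be ordered so that two edges have the same color exactly when they have the same earlier endpoint. We call it \emph{canonical} if it is monochromatic, rainbow or lexicographic. The theorem implies that, for every graph $H$, all edge-colorings of a large enough complete graph $K_N$ contain a canonical copy of $H$. The least such $N$ is the \emph{Erd\H{o}s--Rado number} $\ER(H)$.

Much of the work on these numbers concerns cliques, see for example \cite{LR1995}. Their study for sparse graphs is due to Gishboliner, Milojevi\'c, Sudakov and Wigderson \cite{GMSW}. For an $n$-vertex graph $H$ of bounded degree and without isolated vertices, they showed that $\ER(H)$ is polynomial in $n$ if $H$ is bipartite, and that otherwise
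\begin{equation}\label{eq:gap}
2^{\Omega(n)} \le \ER(H) \le 2^{O(n\log n)}.
\end{equation}
To our knowledge, the gap in \eqref{eq:gap} has remained open even for the odd cycle $C_n$.

The lower bound comes from colorings with few colors. Write $\tau(H)$ for the vertex cover number of $H$ and $R_k(H)$ for its $k$-color Ramsey number. In a lexicographic copy of $H$, the vertices with a later neighbor form a vertex cover and each has a color of its own. So both lexicographic and rainbow copies need at least $\tau(H)$ colors, and
\begin{equation}\label{eq:lower}
\ER(H) \ge R_{\tau(H)-1}(H).
\end{equation}
Adapting a construction of OpenAI for triangles, Steiner \cite{Steiner2026} recently proved that $R_k(C_g)$ is superexponential in $k$ for every fixed odd $g$. By \eqref{eq:lower}, the lower bound in \eqref{eq:gap} is therefore not the truth when $H$ has an odd cycle of bounded length.

For $H=C_n$, inequality \eqref{eq:lower} involves $R_k(C_n)$ with $k=(n-1)/2$. Jenssen and Skokan \cite{JS2021} proved that $R_k(C_n)=2^{k-1}(n-1)+1$ when $n$ is large enough in terms of $k$, but their argument gives nothing when $k$ is comparable to $n$. A weighting argument of Axenovich et al.\ \cite{ACJMR2026}, as sharpened by Miyazaki et al.\ \cite{MMPZ2026}, gives
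\[
R_k(C_{2\ell+1}) \le (4\ell-2)^k (k!)^{1/\ell}+1
\]
for all $k$ and $\ell$. For fixed $\ell$, Huang, Yang and Chen \cite{HYC2026} essentially halved the base $4\ell-2$. When $k=\ell$, bounds of this shape are again $2^{\Theta(n\log n)}$. For the Schur-like equation $x_1+\dots+x_{m+1}=y_1+\dots+y_m$, Hegde, Lott, Petridis and Ponagandla \cite{HLPP2026} showed how to remove the corresponding factor $(2m+1)^k$.

In this note we carry their idea over to the canonical setting and determine $\ER(C_n)$ up to a polynomial factor.

\begin{theorem}\label{thm:cycle}
There is an absolute constant $C$ such that, for every odd $n\ge 3$,
\[
(n-1)\,2^{(n-3)/2} < \ER(C_n) \le C n^8\, 2^{n/2}.
\]
\end{theorem}

The same proof covers a much larger family, with no restriction on degrees. We say that $H$ is an \emph{$\ell$-long subdivision} if it arises from a multigraph $F$ without isolated vertices by replacing every edge with a path of length at least $2\ell$. Loops are allowed in $F$, and the paths may have different lengths. Throughout, $\log$ is the binary logarithm.

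\begin{theorem}\label{thm:subdivision}
Let $H$ be a non-bipartite $\ell$-long subdivision on $n$ vertices, where $\ell\ge\log n$. Then
\[
\log \ER(H) = \frac n2 + O\left(n\sqrt{\frac{\log n}{\ell}}\right),
\]
where the implied constant is absolute.
\end{theorem}

Thus $\ER(H)=2^{\Theta(n)}$ for all these graphs, and when $\ell/\log n\to\infty$ we have
\[
\ER(H)=2^{n/2+o(n)}.
\]
By Steiner's theorem, neither statement holds for any fixed $\ell$. We do not determine the growth rate when $\ell$ tends to infinity more slowly than $\log n$, nor the correct power of $n$ in Theorem~\ref{thm:cycle}.

We end the introduction by describing the proof. As in \cite{ACJMR2026}, we weight each vertex according to the number of colors it sees, pick a dense color, and grow sets in that color until their weight stops increasing quickly. Axenovich et al.\ then pass to one class of a proper coloring of a ball, which for $C_n$ costs a factor of order $n$ per color. The idea we take from \cite{HLPP2026} is to skip this last pigeonholing: one follows sets of endpoints of walks of a single type, and deletes the neighborhood of one such set. In \cite{HLPP2026} these sets are independent for arithmetic reasons. Here they are only sparse, so we replace color-degrees by lists and carry the leftover edges as an error term. Each color then costs a factor $2+o(1)$. A separate argument shows that, in the absence of canonical copies, lists of about $n/2$ colors suffice.

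\section[Proof of Theorems 1 and 2]{Proof of Theorems~\ref{thm:cycle} and~\ref{thm:subdivision}}

We prove the two upper bounds together, and may assume that $n$ is large. Let $H$ be an $\ell$-long subdivision of $F$ on $n$ vertices, with $\ell\ge2$. The vertices of $F$ are the \emph{branch vertices} of $H$, and we write $t$ for their number. Then
\[
e(F)\le n/\ell,\qquad t\le 2n/\ell\le n,\qquad e(H)\le 2n .
\]
For Theorem~\ref{thm:cycle} we take $F$ to be a single loop, so that $t=1$ and $\ell=(n-1)/2$.

Fix an edge-coloring of $K_N$, with $N\ge3$, that has no canonical copy of $H$. For a positive integer $s$, put
\[
p=\frac1{20n^2},\qquad \beta=\frac{p^s}{2},\qquad T=\left\lceil \frac{2n\ln N}{\beta}\right\rceil,\qquad \kappa=1+\beta^{-1/\ell}+\frac1n .
\]
For Theorem~\ref{thm:cycle} we take $s=1$ and $M=10nT$. For Theorem~\ref{thm:subdivision} we take $M=10nTN^{2/s}$ and choose $s$ at the end. Note that $T\ge n/p$.

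Let $G$ be a monochromatic subgraph of $K_N$. A vertex set $A$ is an \emph{anchor} of $G$ if one of the following holds:
\begin{itemize}
\item[(a)] any two distinct vertices of $A$ have at least $n$ common neighbors in $G$;
\item[(b)] $F$ is a single loop, and $A$ lies in the $G$-neighborhood of one vertex.
\end{itemize}
Given an anchor $A$, we define
\[
Z_1=A,\qquad Z_{i+1}=\{u: u \text{ has at least $n$ neighbors in $Z_i$ in the graph $G$}\}.
\]
These sets may overlap. They play the role of the sets of endpoints of walks in \cite{HLPP2026}.

We start with two lemmas about anchors. The first is a variant of the classical fact that breadth-first search layers in a $C_n$-free graph are sparse, see \cite{EFRS1978,Verstraete2000}. The second is a standard use of dependent random choice \cite{FS2011}.

\begin{lemma}\label{lem:sparse}
Let $A$ be an anchor of a monochromatic graph $G$, and let $1\le i\le\ell$. Then every set $Y\subseteq Z_i$ spans at most $n|Y|$ edges of $G$.
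\end{lemma}

\begin{proof}
Otherwise $G[Z_i]$ has a subgraph $G'$ of minimum degree at least $n$. We show that $G$ then contains $H$, which is a contradiction.

On each path of $H$ that replaces an edge of $F$, choose a \emph{midpoint} whose distance along the path from both ends is at least $\ell$. Deleting the midpoints leaves a forest. Each of its components is a branch vertex with some paths attached, which we call legs, and every leg has length at least $\ell-1$. In case (b) there is only one midpoint, and we reserve for it a vertex adjacent to all of $A$.

Shorten every leg by $i-1$ edges and embed the resulting forest greedily in $G'$. The shortened legs end in $Z_i$. Now regrow each leg one vertex at a time, choosing the new vertices in $Z_{i-1},\dots,Z_1$ in turn. Every choice is made among at least $n$ candidates, while at most $n-1$ vertices are used or reserved. So this is possible, and all legs end in $A$.

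It remains to place the midpoints. In case (b) we use the reserved vertex. In case (a) each midpoint is sent to an unused common neighbor of the ends of its two legs.
\end{proof}

The \emph{density} of a graph with respect to a probability measure $\mu$ on its vertices is the probability that two independent $\mu$-random vertices are adjacent.

\begin{lemma}\label{lem:anchor}
Let $G$ be a monochromatic graph, and let $\mu$ be a probability measure on its vertices with $\mu(u)\le 1/M$ for all $u$. If $G$ has density at least $p$, then it has an anchor $A$ with $\mu(A)\ge\beta$, none of whose vertices is isolated in $G$.
\end{lemma}

\begin{proof}
Let $A$ be the common neighborhood of $s$ independent $\mu$-random vertices. By convexity,
\[
\mathbb E\,\mu(A)=\sum_u\mu(u)\,\mu(N_G(u))^s\ge p^s .
\]
In the setting of Theorem~\ref{thm:cycle}, $A$ always satisfies (b), and we are done. In the setting of Theorem~\ref{thm:subdivision}, a pair with fewer than $n$ common neighbors lies in $A$ with probability at most $(n/M)^s\le p^s/N^2$. So (a) fails with probability at most $p^s/2$. Since $\mu(A)\le1$, some outcome satisfying (a) has $\mu(A)\ge p^s/2$.
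\end{proof}

We next introduce the weights. Suppose that every vertex $u$ of a set $V$ has a list $L(u)$ of colors. An edge inside $V$ is \emph{active} if its color is in the lists of both endpoints, and \emph{idle} otherwise. For $u\in V$ and $U\subseteq V$, let
\[
w(u)=\kappa^{-|L(u)|},\qquad w(U)=\sum_{u\in U}w(u).
\]
The heart of the proof is the following bound on the total weight.

\begin{proposition}\label{prop:weight}
Let $V$ be a set of vertices with lists of size at most $k$, where $1\le k\le 2n$. Suppose that every $Y\subseteq V$ spans at most $12n^2|Y|$ idle edges. Then $w(V)<M$, and hence $|V|<M\kappa^k$.
\end{proposition}

\begin{proof}
Suppose that $w(V)\ge M$. We perform $T$ rounds, each of which deletes some vertices and shortens some lists. We maintain that, after $j$ rounds,
\begin{itemize}
\item[(i)] the total weight is at least $M(1+\beta/n)^j$;
\item[(ii)] every set $Y$ of remaining vertices spans at most $(12n^2+jn)|Y|$ idle edges.
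\end{itemize}
After $T$ rounds the total weight is then at least $Me^{\beta T/(2n)}\ge MN$. This is impossible, because no vertex has weight above $1$.

Consider one round. Let $V$ now denote the set of remaining vertices, and put $W=w(V)\ge M$ and $\mu=w/W$.

\medskip
\textbf{Step 1: a dense color.} By (ii), every set $Y$ spans at most $2nT|Y|$ idle edges. Applying this to the sets $\{u:w(u)>x\}$ and integrating over $x$ gives
\[
\sum_{uv\text{ idle}}w(u)w(v)\le\sum_{uv\text{ idle}}\min\{w(u),w(v)\}\le 2nTW .
\]
So two independent $\mu$-random vertices are equal, or span an idle edge, with probability at most $(4nT+1)/W\le 1/2$.

Let $p_c$ be the density of the active edges of color $c$, and let $\sigma_c=\mu(\{u:c\in L(u)\})$. Then $p_c\le\sigma_c^2$ and $\sum_c\sigma_c\le k$, so
\[
\frac12\le\sum_cp_c\le k\max_c\sqrt{p_c}.
\]
Choose a color $c$ with $p_c\ge 1/(4k^2)\ge p$, and let $G$ be the graph of active edges of color $c$.

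\medskip
\textbf{Step 2: telescoping.} Lemma~\ref{lem:anchor} gives an anchor $Z_1$ of $G$ with $w(Z_1)\ge\beta W$. There is an $i\in\{1,\dots,\ell\}$ with
\begin{equation}\label{eq:slow}
w(Z_{i+1})\le\beta^{-1/\ell}w(Z_i),
\end{equation}
since otherwise $w(Z_{\ell+1})>\beta^{-1}w(Z_1)\ge W$. Take the least such $i$. Then $w(Z_i)\ge w(Z_1)\ge\beta W$.

\medskip
\textbf{Step 3: deletion.} Every vertex of $Z_i$ has a neighbor in $G$, and so has $c$ in its list. Remove $c$ from the lists of the vertices in $Z_i$, and delete the vertices in $Z_{i+1}\setminus Z_i$. The weights in $Z_i$ are multiplied by $\kappa$. By \eqref{eq:slow}, the total weight therefore increases by at least
\[
(\kappa-1)w(Z_i)-w(Z_{i+1})\ge\frac{w(Z_i)}n\ge\frac{\beta W}{n},
\]
which maintains (i).

The edges that have become idle are the surviving edges of $G$ that meet $Z_i$. Let $Y$ be a set of surviving vertices. By Lemma~\ref{lem:sparse}, at most $n|Y\cap Z_i|$ of these edges lie inside $Y\cap Z_i$. A vertex of $Y\setminus Z_i$ is not in $Z_{i+1}$, so it has fewer than $n$ neighbors in $Z_i$ in the graph $G$. Hence $Y$ spans at most $n|Y|$ new idle edges, which maintains (ii).
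\end{proof}

So far we have used only that there is no monochromatic copy of $H$. We now use the other two patterns to produce short lists. Call a colored path \emph{tidy} if each of its colors appears either on one edge or on exactly two edges, which are consecutive. The next lemma is similar in spirit to results on colorings without rainbow paths \cite{LS2009}. The point is that a tidy path can use each color twice, which is where the exponent $n/2$ comes from.

\begin{lemma}\label{lem:lists}
Let $\Gamma$ be an edge-colored graph with no tidy path on $n$ vertices. Then its vertices can be given lists of fewer than $n/2$ colors so that every vertex set $Y$ spans at most $12n^2|Y|$ idle edges of $\Gamma$.
\end{lemma}

\begin{proof}
Let $U\subseteq V(\Gamma)$ and $u\in U$. Say that a color $c$ is \emph{useful for $(u,U)$} if, for every set $B$ of fewer than $n$ vertices with $u\notin B$, there is a path $uvu'$ in $\Gamma-B$ with both edges of color $c$ and with $u'\in U$. The middle vertex $v$ need not lie in $U$.

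Suppose that $U$ is nonempty and that every $u\in U$ has at least $n/2$ colors useful for $(u,U)$. Starting anywhere in $U$, we can then append such two-edge paths $\lceil n/2\rceil$ times, each time using a new color and new vertices. This gives a tidy path on at least $n$ vertices, which does not exist.

We can therefore order $V(\Gamma)$ so that each $u$ has fewer than $n/2$ colors useful for $(u,U_u)$, where $U_u$ consists of $u$ and all later vertices. Let $L(u)$ be the set of these colors. For each $c\notin L(u)$, fix a set $B(u,c)$ witnessing that $c$ is not useful.

We give every idle edge an \emph{owner}. Write the edge as $uv$, where its color $c$ is not in $L(u)$. If $v\in B(u,c)$, the owner is $u$. Otherwise the owner is $v$. In the second case, all color-$c$ neighbors of $v$ that come after $u$ lie in $B(u,c)$, so $u$ is one of the last $n$ color-$c$ neighbors of $v$. It follows that every vertex owns at most $2n$ edges of any one color.

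Now suppose that some set $Y$ spans more than $12n^2|Y|$ idle edges. By considering a random partition, we can write $Y=P\cup Q$ so that more than $3n^2|Y|$ of these edges have their owner in $P$ and their other endpoint in $Q$. In the bipartite graph formed by those edges, apply the following rules for as long as one of them deletes an edge.
\begin{itemize}
\item If a vertex of $P$ has degree at most $3n^2$, delete all its edges.
\item If a vertex of $Q$ sees at most $2n$ colors, and has fewer than $n$ edges of one of them, delete those edges.
\end{itemize}
At most $3n^2|P|+2n^2|Q|$ edges are deleted, so some edge remains.

We grow a tidy path in the remaining graph, starting from a non-isolated vertex of $P$. Suppose that the path has fewer than $n$ vertices so far. If it ends at $u\in P$, then at most $2n^2$ edges at $u$ have a used color and at most $n$ lead to a used vertex. So we can continue to a new vertex in a new color. If it ends at $v\in Q$, then the color $c$ of its last edge has been used only once. Either $v$ sees more than $2n$ colors, and we continue to a new vertex in a new color, or $v$ has at least $n$ edges of color $c$, and we continue to a new vertex in color $c$. We reach a tidy path on $n$ vertices, a contradiction.
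\end{proof}

The last lemma supplies the branch vertices. It follows the usual pattern of passing to nested neighborhoods, as in \cite{GMSW,LR1995}.

\begin{lemma}\label{lem:stars}
Suppose that $N\ge\beta^{1-2t}M$. Then there are distinct vertices $x_1,\dots,x_t$, distinct colors $c_1,\dots,c_t$, and a set $X$ of at least $\beta^{2t-1}N$ other vertices, such that all edges from $x_j$ to $X$ have color $c_j$.
\end{lemma}

\begin{proof}
Start with $X=V(K_N)$. We will shrink $X$ at most $2t-1$ times, each time keeping at least a $\beta$-fraction of it, so that $|X|\ge M$ throughout. Suppose that $x_1,\dots,x_j$ and $c_1,\dots,c_j$ have been found, where $0\le j<t$. Call these $j$ colors \emph{old} and all others \emph{new}. Densities refer to the uniform measure on $X$.

\textbf{Case 1:} Some old color has density at least $p$ in $X$. We replace $X$ by the anchor that Lemma~\ref{lem:anchor} gives for this color. By Lemma~\ref{lem:sparse} with $i=1$, the color has density at most $2n/M<p$ in every later set $X$. So this case occurs at most $t-1$ times.

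\textbf{Case 2:} Every old color has density less than $p$ in $X$. We claim that some vertex of $X$ has at least $p|X|$ neighbors in $X$ in a single new color. If not, map the vertices of $H$ to $X$ uniformly and independently. The map fails to be injective with probability at most $n^2/M\le 1/10$. Some edge receives an old color with probability at most $2n^2p=1/10$. Two given edges receive the same new color with probability at most $p$, as one sees by exposing last an endpoint of one edge that is not on the other. So some two edges do with probability at most $\binom{2n}{2}p\le 1/10$. Hence there is a rainbow copy of $H$, a contradiction.

We take the vertex and the color from the claim as $x_{j+1}$ and $c_{j+1}$, and replace $X$ by the corresponding neighborhood. This case occurs $t$ times.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorems~\ref{thm:cycle} and~\ref{thm:subdivision}]
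We first show that
\begin{equation}\label{eq:master}
N<\beta^{1-2t}M\kappa^{n/2+t}.
\end{equation}
We may assume that Lemma~\ref{lem:stars} applies. Let $\Gamma$ be the graph on $X$ formed by the edges whose color is not one of $c_1,\dots,c_t$.

Suppose that $\Gamma$ has a tidy path on $n$ vertices. The graph $H$ minus its branch vertices is a disjoint union of paths, and we embed these as disjoint subpaths of the tidy path. Sending the branch vertices to $x_1,\dots,x_t$ completes a copy of $H$. Call a vertex of one of the subpaths a \emph{center} if it lies on two edges of that subpath that have the same color. No two centers are adjacent. Order the copy by listing first $x_1,\dots,x_t$, then the centers, and then the remaining vertices in their order along the tidy path.

All edges at $x_j$ have color $c_j$, which appears nowhere else. The two edges at a center have a color that appears nowhere else. Every other vertex has at most one edge to a later vertex, and the color of that edge is not repeated. So the copy is lexicographic, a contradiction.

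Thus Lemma~\ref{lem:lists} applies to $\Gamma$. Add $c_1,\dots,c_t$ to each of the resulting lists. The lists now have size at most $n/2+t\le2n$, and every idle edge inside $X$ is one of the idle edges of $\Gamma$ counted in that lemma. Proposition~\ref{prop:weight} gives $|X|<M\kappa^{n/2+t}$, and \eqref{eq:master} follows.

\medskip
\emph{The upper bound in Theorem~\ref{thm:cycle}.} Here $t=1$, $\beta^{-1}=40n^2$, $\ell=(n-1)/2$ and $M=O(n^4\ln N)$. We have
\[
\frac{\kappa}{2}=1+\frac{\ln(40n^2)}{n-1}+O\Big(\frac1n\Big),
\qquad\text{and so}\qquad \kappa^{n/2+1}=O(n2^{n/2}).
\]
By \eqref{eq:master}, $N=O(n^72^{n/2}\ln N)$. This forces $\ln N=O(n)$, and therefore $N=O(n^82^{n/2})$.

\medskip
\emph{The upper bound in Theorem~\ref{thm:subdivision}.} Put $\varepsilon=\sqrt{(\log n)/\ell}\le1$ and $s=\lceil4/\varepsilon\rceil$. Then $\log(1/\beta)=O(\varepsilon^{-1}\log n)=O(\varepsilon\ell)$, so $\kappa=2+O(\varepsilon)$. Since $t\le2n/\ell$, both $t$ and $t\log(1/\beta)$ are $O(\varepsilon n)$. Also $\log n\le\varepsilon n$ and $2/s\le\varepsilon/2$, so
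\[
\log M\le\frac\varepsilon2\log N+\log\log N+O(\varepsilon n).
\]
Taking logarithms in \eqref{eq:master} gives
\[
\Big(1-\frac\varepsilon2\Big)\log N-\log\log N\le\frac n2+O(\varepsilon n).
\]
This forces $\log N=O(n)$, and therefore $\log N\le n/2+O(\varepsilon n)$.

\medskip
\emph{The lower bounds.} These follow from \eqref{eq:lower}, as in \cite{GMSW}. Coloring each pair of points of $\{0,1\}^k$ by the first coordinate in which they differ makes every color class bipartite. So $R_k(H)>2^k$ for non-bipartite $H$. The interiors of the subdivided edges contain a matching of size at least $(n-t-e(F))/2$, whence $\tau(H)\ge n/2-O(n/\ell)$. This completes the proof of Theorem~\ref{thm:subdivision}.

For the cycle, take this coloring with $k-1$ colors and replace every point by a clique on $n-1$ vertices in color $k$. The result has no monochromatic $C_n$, so $R_k(C_n)>2^{k-1}(n-1)$. As $\tau(C_n)-1=(n-1)/2$, this completes the proof of Theorem~\ref{thm:cycle}.
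\end{proof}

\begin{remark}
Inequality \eqref{eq:master} holds for every $\ell\ge2$. Taking $s=4$ shows that every $\ell$-long subdivision $H$ on $n$ vertices satisfies
\[
\log\ER(H)=O\Big(n+\frac{n\log n}{\ell}\Big).
\]
So the upper bound in \eqref{eq:gap} improves to $2^{o(n\log n)}$ as soon as $\ell\to\infty$, however slowly.
\end{remark}

\subsubsection*{AI disclosure}
This note was written by an AI system and has not been checked by a human referee.

\end{document}
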